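# A short proof of the boundaries for submatrix localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Liang and Rakhlin [CLR] identified a statistical and a computational boundary for locating a submatrix in noise. We give a short, elementary proof. One filtering lemma replaces both spectral algorithms, and one application of Bayes' rule replaces the bootstrap reduction. The statistical boundary and the linear-time upper bounds are proved at full strength. The computational lower bound is false in its printed generality. We prove it in the range treated by the reduction in [CLR], with i.i.d. Gaussian noise. For large submatrices we need either the partite hidden clique hypothesis or a slightly larger class of signals.

## 1. Results

### Setting

We observe
$$X=\lambda uv^\top+Z\in\mathbb R^{m\times n}.$$
The entries of $Z$ are i.i.d., with $\mathbb Ee^{\theta Z_{ij}}\le e^{\theta^2/2}$ for all real $\theta$; thus $\sigma=1$. The supports $R,C$ of $u,v$ have sizes $k_m,k_n$.

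The model of [CLR] is the *flat* one, $u=1_R$ and $v=1_C$. Given a constant $K$, call the signal *nearly flat* if the nonzero entries of $u$ and $v$ lie in $\{1,\dots,K\}$ and all but a fraction $1/\log n$ of them equal $1$.

An algorithm *localizes* if it returns $(R,C)$ with worst-case error probability tending to $0$. A model is *hard* if no randomized polynomial-time algorithm localizes, even along a subsequence. Algorithms know the parameters, and real arithmetic and sampling are exact.

We let $m,n\to\infty$ and write $a\gg b$ for $a/b\to\infty$. Put
$$N=m\vee n,\qquad k=k_m\vee k_n,$$
$$\mathsf{SNR}_s=\sqrt{\frac{\log n}{k_m}\vee\frac{\log m}{k_n}},\qquad \mathsf{SNR}_c=\sqrt{\frac N{k_mk_n}}+\mathsf{SNR}_s .$$

We use two hypotheses about a clique of size $q\le n^{1/2-\Omega(1)}$ planted in $G(n,1/2)$. Each says that no randomized polynomial-time algorithm finds the clique with probability tending to $1$, even along a subsequence.

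* **HC.** The clique is uniformly placed. This is $\mathsf{HC_l}$ of [CLR].
* **PHC.** Here $q$ divides $n$, and the clique has one uniform vertex in each residue class modulo $q$. This is the search form of the $k$-partite planted clique conjecture of [BB], and is implied by it.

**Theorem.** Fix $0<\varepsilon<1/2$.

1. *Statistical boundary.* Consider the flat model with $k_m\le m/2$ and $k_n\le n/2$. If $\lambda\ge5\,\mathsf{SNR}_s$, exhaustive search localizes. If $\lambda\le\mathsf{SNR}_s/2$, the worst-case error of every estimator tends to $1$.

2. *Linear time.* Flat and nearly flat signals can be localized in time $O(mn)$ in both of these cases:
   * (dense) $k_m\wedge k_n\gg\sqrt N$ and $\lambda\gg\mathsf{SNR}_c$;
   * (sparse) $k\ll\sqrt{m\wedge n}$ and $\lambda\gg\sqrt{\log(N/(k_mk_n))}$.

3. *Sparse hardness.* Assume HC, $m=n$ and $k\le n^{1/2-\varepsilon}$. The flat model with standard Gaussian noise is hard for $\lambda\le1/(10\sqrt{\log n})$. If the noise entries need only be independent, the flat model is hard for every $\lambda\ll1$.

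4. *Dense hardness.* Let $m=n$, $\sqrt n\le k_m,k_n\le n/2$ and $\lambda\le n^{1/2-\varepsilon}/k$. With i.i.d. standard Gaussian noise:
   * (a) the flat model is hard under PHC;
   * (b) the nearly flat model with $K=\lceil5/\varepsilon\rceil$ is hard under HC.

### Where this falls short of the printed statement

Parts 1 and 2 contain the corresponding claims of [CLR, Theorem 1] in full. The computational lower bound differs in three ways.

**General shapes.** The printed claim, hardness whenever $\lambda\ll\mathsf{SNR}_c$, is false. Take $m=n$, $k_m=n^{0.6}$, $k_n=n^{0.9}$ and $\lambda=n^{-0.28}$. Then $\lambda\ll\mathsf{SNR}_c\asymp n^{-1/4}$. Yet row sums find $R$, since $\lambda k_n\gg\sqrt{n\log n}$. Column sums over $R$ then find $C$, since $\lambda k_m\gg\sqrt{k_m\log n}$.

The reduction in [CLR, Theorem 2] treats $m=n$, $k_m\asymp k_n\asymp n^\alpha$ and $\lambda=n^{-\beta}$, with $1/2<\alpha<1$ and $\beta>\alpha-1/2$. Part 4 covers this whole range. Like that reduction, parts 3 and 4 concern square matrices and need a polynomial slack $n^\varepsilon$.

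**Dense regime.** I do not prove hardness of the exactly flat model from HC alone, and I know of no proof. The argument in [CLR] does not give one. It replaces HC by a hypothesis on random regular graphs, its signal entries agree only up to logarithmic factors, and its noise is dependent (see [BB, SW, BJ]). Each of 4(a) and 4(b) makes one concession in place of these three.

**Sparse regime.** For i.i.d. noise I obtain the claimed boundary $\Theta^*(1)$, but with lower end $1/\sqrt{\log n}$. The printed lower end $1$ is obtained only for independent noise.

### Previous work and what is new

The statistical boundary goes back to [KBRS, BIS]. Our argument for it is standard.

The computational boundary is attained in [CLR] using singular vector perturbation, random matrix norms and sample cloning. Other proofs use convex programming [CX] or message passing [HWX]; the latter gives explicit constants in time $O(n^2\log n)$. Our proof uses only the Chernoff and Markov inequalities, and covers both regimes at once. It adapts the repeated filtering used for cliques in [DGP].

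In the dense flat Gaussian model, earlier reductions reach $\lambda\approx n/k^2$ from planted clique [MW, BBH], and $\lambda\approx(\sqrt n/k)^{3/2}$ from its partite form [BJ]. The threshold $\sqrt n/k$ was known for low-degree polynomials [SW], under a low-degree conjecture [L], and for a semirandom graph model [BB]. To my knowledge, part 4 is the first clique reduction to reach it with i.i.d. noise.

We borrow Gaussianization from [MW, BBH], and centered random designs with added whitening noise from [BB, BJ]. The new step is to simulate side information about the unknown support. It was suggested by posterior resampling (the Nishimori identity) and stochastic localization [EM].

Beyond textbook probability, we quote only the following case of the matrix Bernstein inequality [T, Theorem 1.6]. Let an $n\times n$ matrix $W$ have independent centered entries in $[-1,1]$, whose variances sum to at most $\nu$ in each row and column. Then
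$$\mathbb P(\|W\|\ge z)\le2n\exp\Big(-\frac{z^2}{2\nu+2z/3}\Big).\tag{1}$$

## 2. The statistical boundary

**Upper bound.** Return the $k_m\times k_n$ rectangle with the largest sum. A competitor that misses $a$ rows of $R$ and $b$ columns of $C$ misses $d\ge(ak_n+bk_m)/2$ signal entries. The true sum minus its sum is $\lambda d$ plus $2d$ independent signed noise terms. So the competitor wins or ties with probability at most
$$e^{-\lambda^2d/4}\le m^{-3a}n^{-3b}.$$
There are at most $m^{2a}n^{2b}$ such competitors. The error is therefore at most $\sum_{(a,b)\ne(0,0)}m^{-a}n^{-b}\to0$.

**Lower bound.** Take Gaussian noise, and assume by symmetry that $\mathsf{SNR}_s^2=(\log m)/k_n$. Fix $C$ and all but one row of $R$. The last row has $D\ge m/2$ possible positions.

Let $L_i$ be the likelihood ratio of position $i$ against the law $\mathbb P_0$ in which only the fixed rows carry signal. Then $\mathbb E_0L_i^2=e^{\lambda^2k_n}\le m^{1/4}$. The average success probability of any estimator is at most
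$$\frac1D\,\mathbb E_0\max_iL_i\le\frac1D\Big(\sum_i\mathbb E_0L_i^2\Big)^{1/2}\le\Big(\frac{m^{1/4}}D\Big)^{1/2}\to0.\qquad\blacksquare$$

## 3. Localization in linear time

**Lemma 1.** Let $Y\in\mathbb R^{m\times n}$ have independent entries, and let $k_m\le m/2$, $k_n\le n/2$. Suppose its means equal an unknown constant $c$ off $R\times C$ and are at least $c+1/2$ on $R\times C$. Suppose also that
$$\mathbb Ee^{\theta(Y_{ij}-\mathbb EY_{ij})}\le e^{\tau\theta^2/2}\qquad(|\theta|\le1).$$
If $k_mk_n\gg\tau N$ and $k_m\wedge k_n\gg(1+\tau)\log N$, then one can localize in time $O(mn)$.

*Proof.* By Chernoff's bound, a sum $\xi$ of at most $d$ centered entries satisfies
$$\mathbb P(|\xi|\ge z)\le2\exp\big(-\tfrac12\min\{z,\ z^2/(\tau d)\}\big).\tag2$$

Assume $k_n\ge k_m$, so that $b:=k_n^2/(\tau N)\to\infty$. Call rows and columns *lines*, and those in $R$ or $C$ *planted*. *Side $t$* means the columns for even $t$ and the rows for odd $t$. It has $\ell_t\in\{k_m,k_n\}$ planted lines.

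Let $T\ge0$ be the least integer with $4^{-T}\cdot2\log N\le\sqrt b$. For $0\le t\le T+1$ put
$$s_t=4^{t-T}\cdot2\log N,\qquad p_t=\frac{2^{-t}+2^{t-T}}8,\qquad z_t=\frac{p_t\ell_t}4 .$$
Then $s_0\to\infty$ and $\sum_tp_t<1$. Put $d_0=N$, and $d_t=\ell_t+\lfloor Ne^{-s_t/8}\rfloor$ for $t\ge1$.

**The filter.** Form disjoint sets $V_0,\dots,V_{T+1}$ by placing each line of side $t$ in $V_t$ with probability $p_t$, independently across lines. Let $S_0=V_0$. For $t<T$, let $S_{t+1}$ consist of the $d_{t+1}$ lines of $V_{t+1}$ with the largest sums over $S_t$, or all of them if there are fewer.

**The parameters.** Uniformly in $t\le T$,
$$\min\{z_t,\ z_t^2/(\tau d_t)\}\gg s_t.\tag3$$
Indeed, $p_t^2\log N\ge s_t/128$ gives $z_t\gg s_t$ and $z_t^2/(\tau\ell_t)\gg s_t$, also for $t=T+1$. Next, $z_0^2/(\tau N)\ge b/1024\gg s_0$.

For $1\le t\le T$, minimality of $T$ gives $b\le s_t^2$. Hence $\ell_t^2/(\tau N)\ge k_m^2/(\tau N)\ge1/b\ge s_t^{-2}$. Also $p_t^2\ge4^{-t}/64\ge1/(64s_t)$. So
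$$\frac{z_t^2}{\tau Ne^{-s_t/8}}\ge\frac{e^{s_t/8}}{1024\,s_t^3}\gg s_t,$$
which proves (3).

**The induction.** By Chernoff's bound, every $V_t$ has at least $2z_t$ planted lines, except with probability at most $\sum_te^{-z_t/2}=o(1)$. With high probability $V_{T+1}$ also has an unplanted line. Fix such sets $V_t$.

We claim that, with high probability, each $S_t$ has at least $z_t$ planted lines. This holds for $t=0$. Suppose it holds for some $t\le T$. The entries between $V_t$ and $V_{t+1}$ have not yet been read, so they are independent of $S_t$.

Call a line of $V_{t+1}$ *bad* if its sum over $S_t$ deviates from its conditional mean by at least $z_t/8$, and *good* otherwise. By (2) and (3), each line is bad with probability at most $e^{-s_t}$. By Markov's inequality, except with probability $3e^{-s_t/2}$:

* at most $Ne^{-s_t/2}=Ne^{-s_{t+1}/8}$ lines are bad;
* at least half the planted lines of $V_{t+1}$ are good.

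The planted means exceed the common unplanted mean by at least $z_t/2$. So a good planted line can be outranked only by planted or bad lines. For $t<T$ it therefore enters $S_{t+1}$. Since $\sum_te^{-s_t/2}\to0$, the claim follows.

**The finish.** We have $e^{-s_T}=N^{-2}$, so with high probability no line of $V_{T+1}$ is bad. Its planted lines are then exactly those whose sum exceeds the smallest sum by more than $z_T/4$.

The set $P$ of planted lines in $V_{T+1}$ does not depend on the noise, and $|P|\ge\ell_{T+1}/8$. By (2), with high probability every line of the opposite side has its sum over $P$ within less than $|P|/8$ of its mean. The same rule, with $|P|$ in place of $z_T$, thus finds all planted lines of that side. One more application finds the other side.

Each entry is read $O(1)$ times, and selection takes linear time. Forming the $V_t$ costs $O((m+n)\log\log N)=O(mn)$. $\blacksquare$

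**Proof of part 2.** In the dense case, apply Lemma 1 to $X/\lambda$, padded with $m$ zero rows and $n$ zero columns. Take $c=0$ and $\tau=\lambda^{-2}$. The hypotheses hold because $k_m\wedge k_n\gg\sqrt N$, $\log m\asymp\log n$ and $\lambda\gg\mathsf{SNR}_c$.

In the sparse case, put $Y_{ij}=1\{X_{ij}>\lambda/2\}$. Each entry differs from that of $1_{R\times C}$ with probability at most
$$\delta:=e^{-\lambda^2/8}\ll k_mk_n/N\ll1.$$
Since $e^x\le1+x+x^2$ on $[-1,1]$, we may take $\tau=2\delta$. Lemma 1 then applies if $k_m\wedge k_n\ge\log^2N$. Otherwise $k_mk_n\le\sqrt N\log^2N$, so $\lambda^2\gg\log N$. In that case $Y=1_{R\times C}$ with probability at least $1-N^2\delta\to1$. $\blacksquare$

## 4. Hardness

From now on $m=n$. Suppose a polynomial-time algorithm localizes along a subsequence, and work along that subsequence. Part 1 forces
$$\lambda>\mathsf{SNR}_s/2.\tag4$$
We use the algorithm to find a planted clique, whatever its fixed location.

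### 4.1 Two standard steps

**Gaussianization.** Let the graph have its vertices in $[n]$, split into *left* and *right*. Let $x,y\in\{0,1\}^n$ indicate the left and right clique vertices. For $0<\mu\le1/(10\sqrt{\log n})$, we can produce a matrix within total variation $O(n^{-10})$ of
$$Y=\mu xy^\top+G,\qquad G_{ij}\ \text{i.i.d. }\mathcal N(0,1).\tag5$$

To see this, let $P$ be $\mathcal N(\mu,1)$ conditioned to be at most $5\sqrt{\log n}$. The conditioning removes mass $O(n^{-12})$. The density of $P$ relative to $\mathcal N(0,1)$ is at most $e^{1/2}+o(1)<2$. Hence $Q=2\mathcal N(0,1)-P$ is a probability law, and it can be sampled by rejection.

For $i$ left and $j$ right, draw $Y_{ij}$ from $P$ if $ij$ is an edge and from $Q$ otherwise. Draw all other entries from $\mathcal N(0,1)$. This works because $(P+Q)/2=\mathcal N(0,1)$.

**Repetition.** Suppose the clique has size $q\gg\log n$. It suffices to give a polynomial-time trial and an event $\mathcal E$ such that:

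* $\mathcal E$ depends only on the clique's location and the trial's coins;
* $\mathbb P(\mathcal E)\ge n^{-3}$;
* given $\mathcal E$, the trial outputs the clique with probability $1-o(1)$.

Indeed, run $n^4$ trials with independent coins. With high probability $\mathcal E$ occurs in some trial. The first such trial, jointly with the graph, has the law of one trial conditioned on $\mathcal E$. So with high probability the planted clique is among the outputs.

Return any output that is a $q$-clique. The probability that a second $q$-clique exists is at most $\sum_{j\ge1}n^{2j}2^{-j(q-1)/2}\to0$, where $j$ counts its vertices outside the planted one.

### 4.2 Proof of part 3

By (4), $q:=k_m+k_n\gg\log n$. Take an HC instance with $n$ vertices and clique size $q$. Put each vertex on the left independently with probability $k_m/q$.

Let $\mathcal E$ be the event that exactly $k_m$ clique vertices go left. This is the mode of a binomial law, so $\mathbb P(\mathcal E)\ge1/(q+1)$. Given $\mathcal E$, the matrix (5) with $\mu=\lambda$ is a flat instance, and $R\cup C$ is the clique.

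For the second claim, replace $P$, $Q$ and $\mathcal N(0,1)$ by $+\lambda$, $-\lambda$ and a uniform choice of $\pm\lambda$. The mean is $\lambda xy^\top$. The noise entries are independent, centered and bounded by $1$. $\blacksquare$

### 4.3 Proof of part 4

**The idea.** We enlarge the supports in (5) to those of $u=Ax$ and $v=By$, using random $0/1$ matrices $A,B$. These matrices amplify the noise too much unless they are centered. Centering yields a signal $(u-a)(v-b)^\top$ with $a,b$ known, and the missing terms involve the unknown $u,v$.

Very noisy copies of $u,v$ are enough to supply those terms. We invent the copies first. We then draw $A,B$ so that the invented copies have the law of genuine ones.

**Parameters.** By (4), $k\le n^{1-\varepsilon}$. Put
$$\gamma=n^{-\varepsilon/2},\qquad\kappa=\lceil\gamma\sqrt n\rceil,\qquad T=\lceil2/\varepsilon\rceil,\qquad\mu=\frac1{10\sqrt{\log n}}.$$
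Thus $\lambda k\le\gamma^2\sqrt n$ and $\gamma^T\le1/n$. Implied constants may depend on $\varepsilon$.

The clique has size $2\kappa$. The two cases differ only in the initial split and in a parameter $r$.

* **(a)** Take a PHC instance on $2\kappa\lfloor n/(2\kappa)\rfloor$ vertices. Put the residues $0,\dots,\kappa-1$ modulo $2\kappa$ on the left. Set $r=1$.
* **(b)** Take an HC instance on $n$ vertices and split it by fair coins. Condition on the clique splitting evenly, which has probability at least $1/(2\kappa+1)$. Set $r=\kappa$.

Write $i\equiv s$ for congruence modulo $\kappa/r$. In both cases, each class in $[n]$ contains exactly $r$ ones of $x$ and $r$ ones of $y$. Its size lies between $rn/(2\kappa)$ and $2rn/\kappa$.

**Step 1: invent hints.** Put $\rho=k_m/n\le n^{-\varepsilon}$. Define a law on $\{0,\dots,K\}$ by
$$\pi(j)\propto\binom rj\,w^j\exp\Big(\frac{j^2}2\sum_{t=1}^T\gamma^{2t}\Big),$$
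where $w>0$ is chosen so that $\pi(0)=1-\rho$. Then $rw\sim\rho$ and $\pi(\{2,\dots,K\})=O(\rho^2)$. For $r=1$, the law $\pi$ is Bernoulli$(\rho)$.

Draw a dummy vector $u^\circ\sim\pi^{\otimes n}$ and conditionally independent *hints*
$$h_t\sim\mathcal N(u^\circ,\gamma^{-2t}I),\qquad t=1,\dots,T.$$
Hint $t$ multiplies the posterior weight of $u_i^\circ=j$ by
$$\exp\big(\gamma^{2t}(jh_{t,i}-j^2/2)\big).\tag6$$
These factors cancel the quadratic term in $\pi$. So, given all hints, the $u_i^\circ$ are independent $\mathrm{Bin}(r,p_i)$ variables conditioned to be at most $K$, where
$$\frac{p_i}{1-p_i}=w\exp\Big(\sum_t\gamma^{2t}h_{t,i}\Big).$$

Compute the posterior means $a_t=\mathbb E[u^\circ\mid h_1,\dots,h_{t-1}]$ for $1\le t\le T+1$. Put $a_0=0$ and $\Delta a_t=a_t-a_{t-1}$. Discard $u^\circ$.

**Step 2: make the hints true.** For $i\equiv s$, draw independently $A_{is}\sim\mathrm{Bernoulli}(p_i)$, and put $\bar A_{is}=A_{is}-a_{T,i}/r$. All other entries of both $n\times n$ matrices are zero. Define $u=Ax$. Then
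$$\bar Ax=u-a_T.$$
Given the hints, the $u_i$ are independent $\mathrm{Bin}(r,p_i)$ variables. Apart from the truncation at $K$, this is the posterior law of $u^\circ$.

Repeat Steps 1 and 2 independently with $k_n$ in place of $k_m$. This gives $h_t'$, $b_t$, $B$, $\bar B$ and $v=By$.

**Step 3: estimates.** With probability $1-n^{-\omega(1)}$, we have $\|h_t\|_\infty\le2\gamma^{-t}\log n$ for all $t$. Fix such hints.

The factors (6) are then $1+O(\gamma^t\log n)$. So, uniformly in $i$ and $1\le t\le T$,
$$rp_i\sim\rho,\qquad a_{t,i}\sim\rho,\qquad|a_{t+1,i}-a_{t,i}|=O(\rho\gamma^t\log n).$$
Hence $\|\Delta a_t\|=O(\gamma^{t-1}\rho\sqrt n\log n)$, including for $t=1$. Since $\lambda\rho\sqrt n\le\gamma^2$,
$$\lambda\gamma^{-t}\|\Delta a_t\|=O(\gamma\log n)=o(1)\qquad(1\le t\le T).\tag7$$

The truncation is negligible:
$$\mathbb P(u_i>K\mid\text{hints})\le(rp_i)^{K+1}=O(n^{-5}).\tag8$$
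It follows that $|a_{T,i}-rp_i|=O(\rho\gamma^T\log n+rn^{-5})=O(1/n)$. So $\bar A$ differs from $A-\mathbb E[A\mid\text{hints}]$ by $O(1)$ in norm.

Apply (1) with $\nu=O(k/\kappa)$, noting that $k/\kappa\ge n^{\varepsilon/2}/2$. With probability $1-n^{-\omega(1)}$, it gives $\|\bar A\|=O(\sqrt{k/\kappa}\,\log n)$. The same estimates hold for $b_t$, $v$ and $\bar B$. Therefore
$$\frac\lambda\mu\,\|\bar A\|\,\|\bar B\|=O(\gamma\log^{5/2}n)=o(1).\tag9$$

**Step 4: assemble the instance.** Compute
$$X_0=\frac\lambda\mu\bar AY\bar B^\top+\lambda\sum_{t=1}^T\big(h_t\,\Delta b_t^\top+\Delta a_t\,h_t'^{\top}\big)-\lambda a_Tb_T^\top .$$

We analyze an *ideal experiment*. In it, (5) holds exactly, and $A,B$ are drawn, given the hints, conditioned on all $u_i,v_j\le K$. By (8), this changes the law by $O(n^{-4})$ in total variation.

In the ideal experiment, $(u,h_1,\dots,h_T)$ has exactly the law of $(u^\circ,h_1,\dots,h_T)$, and likewise for $v$. Thus
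$$g_t:=\gamma^t(h_t-u),\qquad g_t':=\gamma^t(h_t'-v)$$
are independent standard Gaussian vectors, independent of $(u,v)$.

Substitute these in $X_0$. The sums telescope, and
$$(u-a_T)(v-b_T)^\top+ub_T^\top+a_Tv^\top-a_Tb_T^\top=uv^\top.$$
We obtain $X_0=\lambda uv^\top+\sum_{t=1}^{T+1}E_t$, where
$$E_t=\lambda\gamma^{-t}\big(g_t\,\Delta b_t^\top+\Delta a_t\,g_t'^\top\big)\quad(t\le T),\qquad E_{T+1}=\frac\lambda\mu\bar AG\bar B^\top.$$

Reveal first $(u,v)$, then the pairs $(h_t,h_t')$ in order, then $(A,B)$, and finally $G$. The vectors $\Delta a_t,\Delta b_t$ depend only on hints before time $t$. So each $E_t$, viewed in $\mathbb R^{n^2}$, is a centered Gaussian given the past.

Its conditional covariance $\Sigma_t$ is an explicit function of the earlier hints, or of $\bar A,\bar B$ when $t=T+1$. The reduction can therefore compute it. By (7) and (9), all $\|\Sigma_t\|=o(1)$, except with probability $O(n^{-4})$.

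Using fresh coins, draw
$$F_t\sim\mathcal N\Big(0,\frac I{T+1}-\Sigma_t\Big),\qquad\text{and output}\qquad X=X_0+\sum_{t=1}^{T+1}F_t .$$
If some $\|\Sigma_t\|>1/(T+1)$, abandon the trial. In the ideal experiment, instead replace that $E_t+F_t$ by a fresh $\mathcal N(0,I/(T+1))$ matrix.

Now each $E_t+F_t$ has the fixed law $\mathcal N(0,I/(T+1))$ given the past, including the earlier summands. These $T+1$ matrices are therefore independent of one another and of $(u,v)$. So, up to total variation $O(n^{-4})$ in the joint law of $(u,v,X)$,
$$X=\lambda uv^\top+Z,\qquad Z\text{ i.i.d. }\mathcal N(0,1)\text{ and independent of }(u,v).\tag{10}$$
Here $u\sim\pi^{\otimes n}$, and $v$ is independent of $u$ with the analogous law.

**Step 5: recover the clique.** Let $R,C$ be the supports of $u,v$. Let $\mathcal E$ be the event that $|R|=k_m$ and $|C|=k_n$, together with the even split in case (b).

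In the ideal experiment, $|R|$ and $|C|$ are independent binomials with modes $k_m$ and $k_n$. So both sizes are right with probability at least $(n+1)^{-2}$. Hence $\mathbb P(\mathcal E)\ge n^{-3}$ in the real experiment, and errors of size $O(n^{-4})$ remain $o(1)$ after conditioning on $\mathcal E$.

Given $\mathcal E$, the instance (10) is flat in case (a). In case (b), each nonzero entry of $u,v$ is at most $K$ and exceeds $1$ with probability $O(n^{-\varepsilon})$. By Markov's inequality the instance is nearly flat with high probability. In both cases the assumed algorithm returns $(R,C)$ with probability $1-o(1)$.

If $x_s=1$, column $s$ of $A$ is supported in $R$. Suppose $x_s=0$, and return to the real experiment with hints as in Step 3. Each row $i\equiv s$ independently has $A_{is}=1$ and $u_i=0$ with probability
$$p_i(1-p_i)^r\ge\rho/(2r).$$
There are at least $rn/(2\kappa)$ such rows. So column $s$ is supported in $R$ with probability at most $e^{-k_m/(4\kappa)}=n^{-\omega(1)}$. This remains negligible after a union bound over $s$ and conditioning on $\mathcal E$.

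Thus the columns of $A$ supported in $R$ are exactly the left clique vertices. In the same way, $B$ and $C$ give the right ones. Repetition now contradicts PHC in case (a) and HC in case (b). $\blacksquare$
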